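\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\ordo}{\mathrm o}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\sm}{\setminus}

\begin{document}
\title[Analytic potentials and wild droplets]
{Analytic potentials and droplets with infinitely many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

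\begin{abstract}
In the plane, the droplet of a Coulomb gas has finitely many components if the potential is real-analytic and strictly subharmonic near the droplet. This is a consequence of Sakai's regularity theorem. We show that the corresponding statement is false in every complex dimension $n\ge2$. We construct a real-analytic potential on $\C^2$, strictly plurisubharmonic near its droplet, for which the droplet has infinitely many components. On $\C^3$ the potential may be taken to be a polynomial, and the number of components is then infinite at every time of the growth process. On $\C^5$, any compact subset of the line which is the closure of its interior occurs as a retract of an isolated part of the droplet of an analytic potential. In particular, there may be uncountably many components. The examples are built from holomorphic strips which wind indefinitely along the coincidence set.
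\end{abstract}

\maketitle

\section{Overview}

\subsection{Outline of the paper}
Hedenmalm and Makarov \cite{HM} describe the quasi-classical limit of the planar Coulomb gas in a potential $Q$ by a growing family of compact sets $S_t$, the droplets, which are obtained from an obstacle problem. Berman \cite{B1} carried this description over to the determinantal gas of weighted polynomials in $\C^n$, where the obstacle problem is posed for plurisubharmonic functions. In both settings the density of particles on the droplet is known, so the main unknown is the shape of $S_t$.

For $C^\infty$-smooth obstacles the shape can be very irregular, as Schaeffer showed \cite{Sch}. In the plane, real-analyticity excludes this. If $Q$ is analytic and strictly subharmonic near $S_t$, then by the work of Sakai \cite{S1,S2} the boundary $\partial S_t$ is analytic apart from finitely many cusps and double points, and $S_t$ has finitely many components (see \cite{Am} for the application to droplets). Much of the finer planar theory depends on this result, including the topological bounds of Lee and Makarov \cite{LM} and the edge asymptotics of Hedenmalm and Wennman \cite{HW}. On the real line, the finiteness theorem is due to Deift, Kriecherbauer and McLaughlin \cite{DKM}. We show that there is no such theorem in several variables.

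In Section \ref{sec-drop}, we recall the obstacle problem and state the results. Theorem \ref{thm-A} gives an analytic potential on $\C^2$ whose droplet has infinitely many components, and Theorem \ref{thm-B} gives a polynomial one on $\C^3$. Theorem \ref{thm-C} shows that on $\C^5$ an analytic potential can produce a Cantor set of components.

In Section \ref{sec-twist}, we describe the underlying geometry. In each example, the coincidence set contains a circle $\Gamma$, and through the points of $\Gamma$ pass infinite holomorphic strips with boundary in the coincidence set. The Poisson integral over the strip gives a function on $\Gamma$ whose sign decides whether the point belongs to the droplet. Since the strips are not compact, this function need not be analytic. In the first two examples it oscillates like $x^\alpha\cos(c\log x)$.

The three theorems are proved in Sections \ref{sec-two}, \ref{sec-pol} and \ref{sec-top}. The last of them needs an expansion of compactly supported functions in a series of simple meromorphic functions, which is supplied in Section \ref{sec-app}.

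\subsection{Comments on the exposition}
Berman \cite{B2} asked for general conditions under which the droplet in several variables has some regularity, and suggested positivity of $\diff\diff^cQ$ on the coincidence set as a minimal requirement. Smoothness of the boundary is also a hypothesis in recent conjectures on edge universality \cite{Mo}. Our examples show that positivity on the coincidence set does not give even finite topology, however smooth $Q$ may be.

The closest earlier results that we know concern loss of smoothness for the complex Monge--Amp\`ere equation; see Bedford and Forn\ae ss \cite{BF} and Lempert and Vivas \cite{LV}. They do not deal with the topology of a free boundary. Several of our tools are borrowed. The twisted hypersurface of Section \ref{sec-twist} is modelled on the worm of Diederich and Forn\ae ss \cite{DF}, and non-integer exponents arise from a strip in a similar way in Barrett's work on the Bergman projection \cite{Ba}. Upper bounds for envelopes by analytic disks are the elementary half of Poletsky's theory \cite{Po}. The series in Section \ref{sec-app} is of Wolff--Denjoy type.

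Three questions are not settled here. We do not know whether a polynomial example exists on $\C^2$. Our potentials are strictly plurisubharmonic near the droplet, which is the hypothesis of the planar theorem, but we have no example that is plurisubharmonic on the whole space. Finally, the method says nothing about the Newtonian obstacle problem in $\R^d$, $d\ge3$.

The letters $c,C$ denote positive constants which may change from line to line.

\section{Droplets in several complex variables}\label{sec-drop}

\subsection{The obstacle problem}
By a \emph{potential} we mean a $C^\infty$-smooth function $Q:\C^n\to\R$ with $Q(p)\ge c|p|^2-C$. For $t>0$, let $\Psh_t$ be the class of plurisubharmonic functions $v$ on $\C^n$ with $v(p)\le t\log|p|^2+\Ordo(1)$ at infinity, and put
\[
\widehat Q_t:=\sup\{v\in\Psh_t:\ v\le Q\},\qquad
\hat\sigma_t:=(\diff\diff^c\widehat Q_t)^n .
\]
The \emph{coincidence set} is $S_t^*:=\{\widehat Q_t=Q\}$, and the \emph{droplet} is $S_t:=\supp\hat\sigma_t$. For $n=1$ these are the sets studied in \cite{HM}.

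We use two known facts; see \cite{B1} and Bloom's appendix in \cite{ST}. First, $\widehat Q_t$ is a $C^{1,1}$-smooth member of $\Psh_t$, the set $S_t^*$ is compact, and
\begin{equation}\label{eq-MA}
\hat\sigma_t=1_{S_t^*}(\diff\diff^cQ)^n .
\end{equation}
Second, the \emph{domination principle} holds: if $v\in\Psh_t$ and $v\le\widehat Q_t$ on $S_t$, then $v\le\widehat Q_t$ on $\C^n$.

Up to a constant factor, $\hat\sigma_t$ is the limiting particle density, as $m\to+\infty$, of the determinantal process given by the polynomials of degree less than $mt$ in $L^2(\C^n,\e^{-mQ})$; see \cite{B1}. So every nonempty relatively open part of $S_t$ holds a positive fraction of the particles.

\subsection{Failure of Sakai's theorem}
We now state the results.

\begin{thm}\label{thm-A}
There are a real-analytic potential $Q$ on $\C^2$ and a number $t_0>0$ such that $S_t$ has infinitely many connected components for every $t>t_0$, while $Q$ is strictly plurisubharmonic in a neighborhood of $S_t^*$ for $t\le2t_0$.
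\end{thm}

\begin{thm}\label{thm-B}
There is a potential $Q$ on $\C^3$, which is a polynomial in the real coordinates, such that $S_t$ has infinitely many connected components for every $t>0$. For small $t$, it is strictly plurisubharmonic in a neighborhood of $S_t^*$.
\end{thm}

In both cases we find infinitely many disjoint nonempty subsets of $S_t$ that are relatively open and closed. Each of them has positive mass.

\begin{thm}\label{thm-C}
Let $\mathcal E\subset\R$ be a nonempty compact set which is the closure of its interior. There is a real-analytic potential $Q$ on $\C^5$ such that, for every $t>0$, a relatively open and closed subset of $S_t$ retracts onto a homeomorphic copy of $\mathcal E$. For small $t$, the potential is strictly plurisubharmonic in a neighborhood of $S_t^*$.
\end{thm}

Distinct components of $\mathcal E$ then lie in distinct components of $S_t$. For instance, let $\mathcal E$ be the Cantor set together with the closed middle third of each of its bounded gaps. Then every droplet $S_t$ has uncountably many components. All three examples extend to higher dimensions; see Remark \ref{rem-dim}.

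\subsection{Three elementary lemmas}
The first lemma locates points of the droplet.

\begin{lem}\label{lem-dom}
Let $W\subset\C^n$. If some $v\in\Psh_t$ has $v\le Q$ on $\C^n\sm W$ and $v>Q$ at some point, then $S_t$ meets $W$.
\end{lem}

\begin{proof}
Otherwise $v\le Q=\widehat Q_t$ on $S_t$, and the domination principle gives $v\le\widehat Q_t\le Q$ everywhere.
\end{proof}

The second lemma cuts the droplet into pieces. By a \emph{tube} we mean a subset of $\C^n$ with smooth coordinates $(x,\nu,\eta)$, where $x$ runs over an open interval, and $\nu,\eta$ run over closed Euclidean balls of radius $r$.

\begin{lem}\label{lem-sep}
Suppose that in a tube we have
\begin{equation}\label{eq-tube}
Q-\widehat Q_t\ge|\nu|^2+c_1|\eta|^4-f(x)|\eta|^2,
\end{equation}
where $c_1>0$, and $f$ is continuous with $f<\min\{1,c_1r^2\}$. Then $x\in\clos\{f>0\}$ at each point of $S_t$ in the tube. If $x_1<x_2$ lie outside $\clos\{f>0\}$, then the part of $S_t$ in the tube with $x_1<x<x_2$ is relatively open and closed in $S_t$.
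\end{lem}

\begin{proof}
The right hand side of \eqref{eq-tube} is positive if $|\nu|=r$ or $|\eta|=r$, so $S_t$ avoids the lateral boundary. Over an open interval where $f\le0$, the set $S_t^*$ is contained in the curve $\nu=\eta=0$. This curve has volume zero, so by \eqref{eq-MA} there are no points of $S_t$ over the interval. Both assertions follow.
\end{proof}

The third lemma gives the assertions about strict plurisubharmonicity.

\begin{lem}\label{lem-strict}
Let $q\ge0$ be a potential whose zero set $Z\ne\emptyset$ is a finite disjoint union of compact totally real manifolds, with $q\asymp\dist(\cdot,Z)^2$ near $Z$. Let $q'$ be smooth and bounded below, and put $Q=q+\gamma q'$. If $\gamma\ge0$ and $t>0$ are both small enough, then $Q$ is strictly plurisubharmonic near $S_t^*$.
\end{lem}

\begin{proof}
At a point of $Z$, the real Hessian of $q$ is positive semidefinite, and its kernel is the tangent space. This space contains no complex line, so the Levi form is positive definite. Hence there is an $\eps>0$ such that $Q$ is strictly plurisubharmonic on $\{q<\eps\}$ for all small $\gamma$. Choose a ball, with center $p_0$ and radius $r$, on which $q\le\eps/4$. For small $\gamma$ we have $Q\le\eps/2$ there, and so
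\[
\widehat Q_t(p)\le\eps/2+t\log^+(|p-p_0|^2/r^2).
\]
For small $\gamma$ and $t$, the right hand side is less than $Q$ on $\{q\ge\eps\}$.
\end{proof}

\section{A twisted family of strips}\label{sec-twist}

\subsection{Oscillating Poisson integrals}
Let $\Sigma:=\{\tau\in\C:|\im\tau|<1\}$. On each of the two boundary lines $\tau=\theta\pm\imag$, harmonic measure for $\Sigma$ at the origin equals $\frac12P(\theta)\diff\theta$, where
\[
P(\theta):=\frac1{2\cosh(\pi\theta/2)} .
\]
Testing with the function $\e^{a\tau}$, we get
\begin{equation}\label{eq-P}
\int_\R\e^{a\theta}P(\theta)\,\diff\theta=\frac1{\cos a},\qquad|\re a|<\frac\pi2 .
\end{equation}
We write $\mu:=\imag-\pi/2$.

\begin{lem}\label{lem-osc}
Let $G(\theta,r)$ be real-valued and continuous on $\R^2$, and $2\pi$-periodic with mean zero in $\theta$. Suppose that $|G(\theta,r)|\le C\e^{-a|r|}$ for some $a>\pi/2$, and that
\begin{equation}\label{eq-nonzero}
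\int_\R\int_0^{2\pi}G(\theta,r)\,\e^{-\imag\theta}\e^{\mu r}\,\diff\theta\,\diff r\ne0 .
\end{equation}
Then $I(s):=\int_\R G(\theta,\theta-s)P(\theta)\diff\theta$ tends to $0$ as $s\to+\infty$, and it takes both signs for arbitrarily large $s$.
\end{lem}

\begin{proof}
As $s\to+\infty$, the function $\e^{\pi s/2}P(r+s)$ increases to $\e^{-\pi r/2}$. By dominated convergence,
\[
\e^{\pi s/2}I(s)=\Pi(s)+\ordo(1),\qquad
\Pi(s):=\int_\R G(r+s,r)\,\e^{-\pi r/2}\diff r .
\]
The function $\Pi$ is continuous and $2\pi$-periodic with mean zero. The integral in \eqref{eq-nonzero} equals $\int_0^{2\pi}\Pi(s)\e^{-\imag s}\diff s$. So $\Pi$ does not vanish identically, and hence it takes both signs.
\end{proof}

To check \eqref{eq-nonzero} we use Euler's Beta integral. If $a>0$, if $m$ is an integer with $am>\pi/2$, and if $|\im d|<\pi/2$, then
\begin{equation}\label{eq-beta}
\int_\R\frac{\e^{\mu r}\,\diff r}{\cosh^m(ar+d)}
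=\frac{2^{m-1}}a\,\e^{-\mu d/a}\,
B\Big(\frac m2+\frac\mu{2a},\frac m2-\frac\mu{2a}\Big)\ne0 .
\end{equation}

\subsection{The strips}\label{subsec-strips}
From now on, $\lambda:=1/10$. We write $\C^*=\C\sm\{0\}$, and $\T$ for the unit circle. For $(z,w)\in(\C^*)^2$, put
\[
\xi:=\imag\,\frac{1-w}{1+w},\qquad\rho:=-\log|z|,\qquad
y:=\frac{\im(\e^{-\imag\lambda\rho}\xi)}{1+|\xi|^2}.
\]
The points $w=1,-1,0,\infty$ correspond to $\xi=0,\infty,\imag,-\imag$, and $\T$ corresponds to the extended real line. The function $y$ is real-analytic, also at $w=-1$. Consider the sets
\[
K_\pm:=\{\rho=\pm1,\ y=0\},\qquad K:=K_+\cup K_-,\qquad\Gamma:=\{1\}\times\T .
\]
Each $K_\pm$ is a product of two circles, $|z|=\e^{\mp1}$ and, say, $|w-w_\pm|=r_\pm$. The polynomials
\begin{align*}
F_K&:=\prod_\pm\Big[(|z|^2-\e^{\mp2})^2+(|w-w_\pm|^2-r_\pm^2)^2\Big],\\
F_\Gamma&:=|z-1|^2+(|w|^2-1)^2
\end{align*}
vanish exactly on $K$ and $\Gamma$, respectively, and are comparable to the squared distance near these sets.

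For $x>0$, let $\phi_x:\clos\Sigma\to(\C^*)^2$ be the holomorphic map given by
\[
z=\e^{\imag\tau},\qquad\xi=x\e^{\lambda\tau}.
\]
Its image lies in the compact set $\{y=0,\ |\rho|\le1\}$. We have $\phi_x(0)\in\Gamma$ and $\phi_x(\theta\pm\imag)\in K_\pm$.

\subsection{Coordinates along one strip}\label{subsec-coord}
Fix $x>0$, and consider the following sets in the $w$-plane:
\[
\Omega:=\{|\arg\xi|<2\lambda\},\qquad
L^\pm:=\clos\{|\arg(\pm\xi)|<\lambda\},\qquad L:=L^+\cup L^- .
\]
The sets $\Omega$ and $L^\pm$ are lunes with corners at $w=\pm1$, relatively compact in $\C^*$. The complement of $L$ in the Riemann sphere has two components, which contain $0$ and $\infty$, respectively. On $K\cup\Gamma$ we have $w\in L$. For $w\in\clos\Omega\sm\{\pm1\}$, put
\[
\tau:=\frac1\lambda\log\frac\xi x,\qquad u:=z\e^{-\imag\tau},\qquad
E:=\frac{\e^{\imag\tau}-1}{\imag\tau}.
\]
Then $|\im\tau|\le2$, and $u=1$ on the image of $\phi_x$. We record two facts.

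\smallskip
\noindent(i) $|E|\le\e^{|\im\tau|}$, and $E\to0$ at the corners.

\noindent(ii) At the points of $K\cup\Gamma$ with $w\in\Omega$ we have $|u|=1$. If $u=1$ at such a point, then either it is $\phi_x(0)$, where $E=1$, or it belongs to $\phi_x(\partial\Sigma)$, or $E=0$ there.
\smallskip

\noindent The last alternative covers the points of $\Gamma$ with $\tau\in2\pi\Z\sm\{0\}$, where the strip returns to $\Gamma$.

\section{Analytic potentials in two variables}\label{sec-two}

\subsection{A Dirichlet problem along the strips}
On $(\C^*)^2$, define the real-analytic function
\[
b:=1+\frac12\Big(\frac{2|\xi|}{1+|\xi|^2}\Big)^{20}\cos(\arg z).
\]
Let $0<x<\frac12$, and write $x=\e^{-\lambda s}$. We put
\begin{align*}
J(\theta)&:=\e^{-\lambda\theta}+x^2\e^{\lambda\theta}=2x\cosh\lambda(\theta-s),\\
\beta(\theta)&:=J(\theta)^2\,b(\phi_x(\theta\pm\imag))
=J(\theta)^2+\frac{2x^2\cos\theta}{\cosh^{18}\lambda(\theta-s)} .
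\end{align*}
The function $\beta$ extends holomorphically to $|\im\tau|<5\pi$, and so does
\[
H(\tau):=\int_\R\beta(\tau+\theta)P(\theta)\,\diff\theta .
\]
It is real on $\R$. Uniformly in $x$, we have
\begin{equation}\label{eq-H}
|H(\tau)|\le C\e^{2\lambda|\re\tau|}\quad\text{for }|\im\tau|\le2,
\qquad\re H(\theta\pm\imag)=\beta(\theta).
\end{equation}
To see the last identity, shift the contour to get $H(\tau)=\int\beta(\theta)P(\theta-\tau)\diff\theta$ for $\tau\in\Sigma$, and note that $\re P(\theta-\tau)$ is the sum of the Poisson kernels of $\Sigma$ at the points $\theta\pm\imag$.

We put $h(x):=H(0)$ and, in view of \eqref{eq-P},
\[
h_0(x):=\int_\R J^2P\,\diff\theta=\frac{1+x^4}{\cos2\lambda}+2x^2,
\qquad f:=\frac1h-\frac1{h_0}.
\]
Note that $h\ge h_0/2\ge1/2$. We have $h-h_0=2x^2I(s)$, where $I$ is as in Lemma \ref{lem-osc} with $G(\theta,r)=\cos\theta/\cosh^{18}\lambda r$. Since $18\lambda>\pi/2$, the lemma applies, by \eqref{eq-beta}. We conclude that
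\begin{equation}\label{eq-f}
\text{$f(x)\to0$ as $x\to0$, and $f$ takes both signs for arbitrarily small $x$.}
\end{equation}

\subsection{The potential}
We use the following case of Cartan's Theorem B \cite{Ca}. Let $Z\subset\R^N$ be a finite disjoint union of compact real-analytic manifolds, and let $m\ge1$. Then a function which is real-analytic near $Z$ agrees, up to $\Ordo(\dist(\cdot,Z)^m)$, with a real-analytic function on $\R^N$.

Let $Z:=K\cup\Gamma$. The function $b_0:=h_0(|\xi|)/(1+|\xi|^2)^2$ is positive and real-analytic in $w$. Given a large constant $A$, we choose a real-analytic function $q$ on $\C^2$ such that, up to $\Ordo(\dist(\cdot,Z)^6)$,
\begin{equation}\label{eq-q}
q=\begin{cases}
(\rho\mp1)^2+y^2/b&\text{near }K_\pm,\\
A|z-1|^2+y^2/b_0+Ay^4&\text{near }\Gamma.
\end{cases}
\end{equation}
Then $q\asymp\dist(\cdot,Z)^2$ near $Z$. We replace $q$ by $q+C(F_KF_\Gamma)^3(1+q^2)$ with $C$ large. This preserves \eqref{eq-q}, and it ensures that $q\ge c(1+|p|^2)$ outside any given neighborhood of $Z$.

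For $\gamma>0$, we define the real-analytic potential
\begin{equation}\label{eq-Q2}
Q:=q+\gamma\log\big(|zw|^2+q^3\big).
\end{equation}
On $(\C^*)^2$ we subtract a pluriharmonic function, and write
\[
\tilde q:=Q-\gamma\log|zw|^2=q+\gamma\log\big(1+q^3/|zw|^2\big)\ge q .
\]
The function $\tilde q$ also satisfies \eqref{eq-q}.

\subsection{An upper bound for the envelope}
Near $\Gamma$ we use the coordinates $(x,z,\eta)$, where $x$ and $\eta$ are real and $\e^{-\imag\lambda\rho}\xi=x+\imag\eta$.

\begin{lem}\label{lem-upper}
If $A$ is large enough, then for each $\gamma>0$ there is an $r>0$ such that
\[
Q-\widehat Q_t\ge|z-1|^2+\eta^4-f(x)\eta^2
\]
whenever $t>0$, $0<x<\frac12$, $|z-1|\le r$ and $|\eta|\le r$.
\end{lem}

\begin{proof}
In this proof the constants $C$ and the $\Ordo$-terms do not depend on $A$ or $\gamma$. The $\ordo$-terms may depend on them, and refer to $r\to0$. All estimates are uniform in $x$.

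The function $U:=\widehat Q_t-\gamma\log|zw|^2$ is plurisubharmonic on $(\C^*)^2$, and $U\le\tilde q$. Let $p$ have coordinates $(x,z_0,\eta)$, with $z_0=\e^{\imag\theta_0-\rho_0}$. By continuity we may take $\eta\ne0$. Consider the holomorphic map
\[
z=z_0\e^{\imag\tau},\qquad
\xi=\e^{\lambda\tau+\imag\lambda\rho_0}\Big(x+\imag\eta\frac{H(\tau)}{h(x)}\Big)
\]
on the rectangle $|\im\tau|\le1$, $|\theta|\le3\log(1/|\eta|)$, where $\theta=\re\tau$. It takes $0$ to $p$. Along the map we have $\rho=\rho_0+\im\tau$ and
\[
\e^{-\imag\lambda\rho}\xi=x\e^{\lambda\theta}+d(\tau),\qquad
d(\tau):=\imag\eta\,\e^{\lambda\theta}H(\tau)/h(x).
\]
By \eqref{eq-H}, $|d|\le C|\eta|\e^{3\lambda|\theta|}\le C|\eta|^{1/10}$. So the image stays in a fixed compact subset of $(\C^*)^2$. The two vertical sides have harmonic measure $\Ordo(|\eta|^{3\pi/2})$ at the origin. Their contribution to the mean value inequality for $U$ is therefore at most $\ordo(\eta^4)$.

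The horizontal sides are mapped close to $K_\pm$, and $|y|\le|d|$ there. Let $F_\theta(\xi):=(1+|\xi|^2)^{-2}b^{-1}$, with $b$ evaluated at $\arg z=\theta$. This function depends on $|\xi|$ only, and its second derivatives are bounded on $\C$, uniformly in $\theta$. By \eqref{eq-q}, on the horizontal sides,
\[
\tilde q\le2\rho_0^2+(1+C|\theta_0|)\,(\im d)^2F_\theta(x\e^{\lambda\theta}+d)+\ordo(|d|^4).
\]
Since $d(\theta-\imag)=-\overline{d(\theta+\imag)}$, the terms of third order in $d$ cancel between the two sides. Indeed, with $d=d(\theta+\imag)$, the average of $(\im d)^2F_\theta$ over the two points $\theta\pm\imag$ is
\[
\tfrac12(\im d)^2\big[F_\theta(x\e^{\lambda\theta}+d)+F_\theta(x\e^{\lambda\theta}-d)\big]
=\frac{\eta^2\beta(\theta)}{h(x)^2}+\Ordo(|d|^4).
\]
Here we used that $\im d=\eta\e^{\lambda\theta}\beta/h$ and $F_\theta(x\e^{\lambda\theta})=\e^{-2\lambda\theta}/\beta$.

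On the horizontal sides, harmonic measure for the rectangle is dominated by that for $\Sigma$. Moreover, $|d|^4\le C\eta^4\e^{12\lambda|\theta|}$ with $12\lambda<\pi/2$, and $\int\beta P\,\diff\theta=h$. For small $r$ it follows that
\[
U(p)\le2\rho_0^2+(1+C|\theta_0|)\frac{\eta^2}{h(x)}+C\eta^4
\le\frac{\eta^2}{h(x)}+C\big(|z_0-1|^2+\eta^4\big).
\]
On the other hand, at $p$ we have $|y|\ge|\eta|/2$ and
\[
y^2/b_0=\eta^2/h_0(|x+\imag\eta|)=\eta^2/h_0(x)+\Ordo(\eta^4).
\]
So \eqref{eq-q} gives
\[
\tilde q(p)\ge\frac{\eta^2}{h_0(x)}+\Big(\frac A{16}-C\Big)\big(|z_0-1|^2+\eta^4\big)
\]
for small $r$. As $Q-\widehat Q_t=\tilde q-U$, the lemma follows.
\end{proof}

We fix such a value of $A$.

\subsection{Points of the droplet}

\begin{lem}\label{lem-lower}
If $t>2\gamma$, $0<x<\frac12$ and $f(x)>0$, then $p_0:=\phi_x(0)\in S_t$.
\end{lem}

\begin{proof}
Let $W$ be a small open neighborhood of $p_0$. We construct a function to which Lemma \ref{lem-dom} applies. We use the notation of Subsection \ref{subsec-coord}, with $\theta=\re\tau$ and $J=J(\theta)$. Constants may now depend on $x$. Put
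\[
M:=\max\{|\log|z||,\,|\log|w||\},\qquad D:=\{M\le4\},
\]
and let $D'$ be the part of $D$ where $w\in\clos\Omega\sm\{\pm1\}$. Note that $M\le1$ on $Z$.

\smallskip
\noindent\emph{Step 1: a pluriharmonic substitute for $y$.}
On $D'$, let $Y:=\lambda x\log|u|$. As $\log|u|=\im\tau-\rho$ and $|\xi|=x\e^{\lambda\theta}$, we have
\begin{equation}\label{eq-Yy}
Jy=x\sin(Y/x),\qquad|Y/x|\le6\lambda .
\end{equation}
The function $y$ vanishes on $Z$, so that $y^2\le Cq$ on $D$. Hence there is a constant $C_1$ with
\begin{equation}\label{eq-C1}
Y^2\le C_1J^2q\quad\text{on }D'.
\end{equation}

\smallskip
\noindent\emph{Step 2: a plurisuperharmonic substitute for $h$.}
Since $f(x)>0$, we can fix $a>0$ with $h(x)+3a<h_0(x)$. For $N\ge0$, put
\[
\Psi:=\re H(\tau)+a\re\cosh(3\lambda\tau)+a\,(2-\log|E|)+N(1-\re u).
\]
Then $\Psi(p_0)=h(x)+3a$. The third term is nonnegative, and the fourth is bounded on $D'$ and nonnegative on $Z$. By \eqref{eq-H}, the sum of the first two terms is at least $c\,\e^{3\lambda|\theta|}-C$.

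We claim that for large $N$, at each point of $(Z\cap D')\sm W$,
\begin{equation}\label{eq-alt}
\text{either}\quad\Psi>C_1J^2,\quad\text{or the point is in $K$ and}\quad\Psi>J^2b .
\end{equation}
For large $|\theta|$ the first alternative holds regardless of $N$, so only a compact set of points remains. At those points where $u=1$, we apply (ii) of Subsection \ref{subsec-coord}. Either $E=0$, so that $\Psi=+\infty$, or the point lies on $\phi_x(\partial\Sigma)$, so that $\Psi>\re H=J^2b$. By lower semicontinuity, \eqref{eq-alt} holds in a relative neighborhood of these points for $N=0$, and hence for all $N$. On the rest of the compact set $1-\re u\ge c$, and the claim follows. We fix such an $N$.

\smallskip
\noindent\emph{Step 3: a local minorant.}
For $\eps>0$, put
\[
v_\eps:=2\eps Y-\eps^2\Psi .
\]
This function is plurisubharmonic for $w\in\Omega$, and $v_\eps\le C\eps$ on $D'$ for small $\eps$. We show that $v_\eps\le q$ on $D'\sm W$ when $\eps$ is small.

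Where $\Psi>0$ we have $v_\eps\le Y^2/\Psi$. So $v_\eps\le q$ wherever
\begin{equation}\label{eq-good}
\Psi>0\quad\text{and}\quad Y^2\le q\Psi .
\end{equation}
By \eqref{eq-C1}, there is a $\Theta$ such that \eqref{eq-good} holds at all points of $D'$ with $|\theta|\ge\Theta$. It also holds near each point of $(Z\cap D')\sm W$. In the first case of \eqref{eq-alt} this follows from \eqref{eq-C1}. In the second case it follows because $Y^2\le(1+\ordo(1))J^2b\,q$ as we approach the point, by \eqref{eq-q} and \eqref{eq-Yy}. What remains of $D'\sm W$ lies in a compact set disjoint from $Z$. There $q\ge c\ge v_\eps$ for small $\eps$.

Next, consider the point $p_\eps$ with $z=1$, $\theta=0$ and $Y=\eps\Psi(p_0)$. It tends to $p_0$ as $\eps\to0$, and $\im\xi=x\sin(Y/x)$ there. So
\[
v_\eps(p_\eps)=(1+\ordo(1))\,\eps^2\Psi(p_0),\qquad
\tilde q(p_\eps)=(1+\ordo(1))\,\frac{\eps^2\Psi(p_0)^2}{h_0(x)} .
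\]
Since $0<\Psi(p_0)<h_0(x)$, we get $v_\eps(p_\eps)>\tilde q(p_\eps)$ for small $\eps$.

\smallskip
\noindent\emph{Step 4: extension to $\C^2$.}
It is clear from the formula for $\tilde q$ that $\tilde q\ge cM$ where $M\ge2$. So we can fix $\delta$, with $0<\delta<\min\{2\gamma,2t-4\gamma\}$, such that $\delta(M-2)\le\tilde q$ on $(\C^*)^2$.

Let $g(w)$ be zero on $L$, and in the two complementary components let it be the Green function with pole at $0$ and $\infty$, respectively. Then $g^2$ is subharmonic on $\C^*$. In the variable $\xi$, the two components are sectors of opening $\pi/\kappa$, where $\kappa=\pi/(\pi-2\lambda)\in(1,\frac32)$. Mapping them to half-planes by a power, we see that $g\le C\dist(w,L)$ on $D$, and that $g\ge c\,\e^{-\kappa\lambda|\theta|}$ on $\partial\Omega$. As $w\in L$ on $Z$, we can fix $\delta'>0$ with
\[
\delta'g^2\le\min\{q,\delta/2\}\quad\text{on }D.
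\]
If $v_\eps\ge0$ at a point of $D'$, then $\Psi\le C/\eps$, and so $\e^{3\lambda|\theta|}\le C/\eps$. In particular, $v_\eps<0$ when $w$ is near a corner. If, in addition, $w\in\partial\Omega$, then for small $\eps$
\[
\delta'g^2\ge c\,\eps^{2\kappa/3}>C\eps\ge v_\eps .
\]
Thus $v_\eps<\delta'g^2$ near $\partial\Omega$. The function $v$ which equals $\max\{v_\eps,\delta'g^2\}$ for $w\in\Omega$, and $\delta'g^2$ otherwise, is therefore plurisubharmonic in the interior of $D$. For small $\eps$ we have $v\le\delta/2$.

Let $v'$ equal $\max\{v,\delta(M-2)\}$ on $D$ and $\delta(M-2)$ elsewhere. It is plurisubharmonic on $(\C^*)^2$. Where $M\ge3$, the function $V:=v'+\gamma\log|zw|^2$ is, up to a constant, a maximum of combinations of $\log|z|$ and $\log|w|$. The coefficients are positive, with sum at most $4\gamma+\delta<2t$. So $V\in\Psh_t$. By Step 3, $V\le Q$ outside $W$, while $V(p_\eps)>Q(p_\eps)$. Lemma \ref{lem-dom} shows that $S_t$ meets $W$. As $W$ was arbitrary and $S_t$ is closed, $p_0\in S_t$.
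\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
By Lemma \ref{lem-strict}, we can fix $\gamma$ so small that the potential \eqref{eq-Q2} is strictly plurisubharmonic near $S_t^*$ for $t\le4\gamma$. Put $t_0=2\gamma$, and let $t>t_0$. By Lemma \ref{lem-upper} and \eqref{eq-f}, Lemma \ref{lem-sep} applies, with $\nu=z-1$, over some interval $0<x<x_0$. By \eqref{eq-f} again, this interval contains points $x_1>x_2>\cdots$ such that $f(x_j)<0$, while $f$ is positive somewhere in each interval $(x_{j+1},x_j)$. The parts of $S_t$ over these intervals are disjoint, and relatively open and closed. By Lemma \ref{lem-lower}, none of them is empty.
\end{proof}

\section{Polynomial potentials}\label{sec-pol}

\subsection{Adding a variable}\label{subsec-add}
With one more variable, the logarithm in \eqref{eq-Q2} can be avoided. We describe the construction in a generality which also serves in Section \ref{sec-top}.

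Let $k\ge2$, write $\zeta=(z_1,\dots,z_k)$, and put
\[
\Gamma:=\{1\}^{k-1}\times\T,\qquad
F_\Gamma:=\sum_{j<k}|z_j-1|^2+(|z_k|^2-1)^2 .
\]
We suppose that the following data are given.

\smallskip
\noindent(a) A compact totally real manifold $K\subset(\C^*)^k$, disjoint from $\Gamma$. It is the zero set of a real-analytic function $F_K\ge0$ on $\C^k$, with $F_K\asymp\dist(\cdot,K)^2$ near $K$ and $F_K\ge c$ near infinity.

\noindent(b) For each $x$ in an open interval, a holomorphic map $\phi_x$ from $\clos\Sigma$ into a fixed compact subset of $(\C^*)^k$, with $\phi_x(\partial\Sigma)\subset K$. The maps depend continuously on $x$, and $x\mapsto\phi_x(0)$ is a smooth parametrization of an arc of $\Gamma$.

\noindent(c) A real-analytic function $b\ge0$ on $\C^k$, with $b=1$ on $\Gamma$ and $b\ge\frac12$ on $K$.
\smallskip

\noindent We let $h(x)$ be the value at the origin of the bounded harmonic function on $\Sigma$ with boundary values $\log b\circ\phi_x$. On $\C^{k+1}$, we put $\eta:=z_1\cdots z_{k+1}-1$ and
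\begin{equation}\label{eq-Q3}
Q:=(1+|z_{k+1}|^2)\,F_\Gamma F_K\,(1+AF_K)+b\,|\eta|^2+F_K|\eta|^4 .
\end{equation}
We use $(\zeta,\eta)$ as holomorphic coordinates on $(\C^*)^k\times\C$. The zero set of $Q$ is
\[
Z:=\{\zeta\in K\cup\Gamma,\ \eta=0\},
\]
and $Q\asymp\dist(\cdot,Z)^2$ near $Z$. Outside any neighborhood of $Z$ we have $Q\ge c(1+|p|^2)$. For large $|p|$ this comes from the first term of \eqref{eq-Q3} if $\zeta$ is away from $K\cup\Gamma$, and from the second term otherwise. So $Q$ is a potential. By Lemma \ref{lem-strict} with $\gamma=0$, it is strictly plurisubharmonic near $S_t^*$ for small $t$.

\begin{lem}\label{lem-upper2}
There are $A,r,c_1>0$ with the following property. Suppose that $|\eta|\le r$, that $d:=\dist(\zeta,\Gamma)\le r$, and that the point of $\Gamma$ nearest to $\zeta$ is $\phi_x(0)$. Then, for all $t>0$,
\[
(Q-\widehat Q_t)(\zeta,\eta)\ge d^2+c_1|\eta|^4-(\e^{h(x)}-1)|\eta|^2 .
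\]
The constants depend on $b$ only through a bound for its $C^1$ norm in a fixed neighborhood of $K\cup\Gamma$.
\end{lem}

\begin{proof}
Let $H$ be holomorphic on $\Sigma$, with bounded real part equal to $\log b\circ\phi_x$ on $\partial\Sigma$. In the coordinates $(\zeta,\eta)$, consider the map
\[
\tau\mapsto\big(\phi_x(\tau)+\zeta-\phi_x(0),\ \eta\,\e^{(H(0)-H(\tau))/2}\big).
\]
It takes $0$ to $(\zeta,\eta)$, and for small $r$ its image lies in a fixed compact set. On $\partial\Sigma$, the first component is within distance $d$ of $\phi_x(\tau)\in K$, and the squared modulus of the second is $\e^{h(x)}|\eta|^2/b(\phi_x(\tau))$. We may assume that $Ar^2\le1$. Since $\widehat Q_t\le Q$, the maximum principle for subharmonic functions bounded above gives
\[
\widehat Q_t(\zeta,\eta)\le\e^{h(x)}|\eta|^2+C(d^2+d|\eta|^2).
\]
On the other hand,
\[
Q(\zeta,\eta)\ge cAd^2+(1-Cd)|\eta|^2+c|\eta|^4 .
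\]
Here $c$ and $C$ do not depend on $A$. As $2Cd|\eta|^2\le\frac c2|\eta|^4+2C^2d^2/c$, the lemma follows for large $A$.
\end{proof}

\begin{lem}\label{lem-lower2}
Let $\zeta_0\in\Gamma$. Suppose that for each open neighborhood $W$ of $\zeta_0$, there are Laurent polynomials $R_1,R_2$ in $\zeta$ and a number $a>0$ such that $\Phi:=\re R_1+a\log|R_2|$ satisfies
\begin{equation}\label{eq-Phi}
\Phi(\zeta_0)>0,\qquad\Phi<\log b\quad\text{on }(K\cup\Gamma)\sm W .
\end{equation}
Then the point $p_0$ with $\zeta=\zeta_0$, $\eta=0$ belongs to $S_t$ for every $t>0$.
\end{lem}

\begin{proof}
Let $W'$ be an open neighborhood of $p_0$ in $\C^{k+1}$, and let $W$ be its trace on $\{\eta=0\}$. On this hypersurface, every Laurent polynomial in $\zeta$ agrees with a polynomial on $\C^{k+1}$. So we may regard $\Phi$ as a plurisubharmonic function on $\C^{k+1}$, with $\e^\Phi$ continuous.

Choose $R$ with $|p|\le R$ on $Z$. We replace $\Phi$ by $\max\{\Phi,m\log(|p|/2R)\}$ for $|p|\le3R$, and by $m\log(|p|/2R)$ for $|p|>3R$. For large $m$ the new function is plurisubharmonic, and \eqref{eq-Phi} still holds.

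For $\delta>0$, let $\chi(s)=s$ for $0\le s\le\delta$, and $\chi(s)=\delta+\delta\log(s/\delta)$ for $s\ge\delta$. This is an increasing convex function of $\log s$. So
\[
v:=\chi(|\eta|^2\e^\Phi)
\]
is plurisubharmonic, and $v\in\Psh_t$ for small $\delta$. In a neighborhood of $Z\sm W'$, which does not depend on $\delta$, we have $v\le b|\eta|^2\le Q$. On the rest of the complement of $W'$,
\[
v\le C\delta\log(1/\delta)(1+|p|^2)\le Q
\]
if $\delta$ is small. Finally, for $\zeta=\zeta_0$ and small $\eta\ne0$,
\[
v=|\eta|^2\e^\Phi>|\eta|^2+F_K|\eta|^4=Q .
\]
By Lemma \ref{lem-dom}, $S_t$ meets $W'$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-B}}
We take $k=2$ and $\zeta=(z,w)$, with $K$, $F_K$ and $\phi_x$ as in Subsection \ref{subsec-strips}. Let $\ell$ be the quadratic polynomial with $\ell(1)=\ell(\e^2)=0$ and $\ell(\e^{-2})=\e$, and put
\[
b:=\big|1+\eps\,\ell(|z|^2)\,z\,(w^2-1)^{20}\big|^2 ,
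\]
where $\eps>0$ is so small that $\eps|w^2-1|^{20}\le\frac14$ on $K$. Then (c) holds, $b=1$ on $K_-$, and the potential \eqref{eq-Q3} is a polynomial.

We have $w^2-1=-4\imag\xi/(\imag+\xi)^2$. At $\xi=\e^{\lambda(r+\imag)}$ this gives
\[
(w^2-1)^{20}=\psi(r):=\cosh^{-40}\Big(\frac{\lambda r}2+\frac\imag2\Big(\lambda-\frac\pi2\Big)\Big).
\]
With $x=\e^{-\lambda s}$, it follows that
\[
h(x)=\int_\R G(\theta,\theta-s)P(\theta)\,\diff\theta,\qquad
G(\theta,r):=\log\big|1+\eps\e^{\imag\theta}\psi(r)\big| .
\]
The function $G$ has mean zero in $\theta$, and it is $\Ordo(\e^{-2|r|})$. Moreover, $\int_0^{2\pi}G\,\e^{-\imag\theta}\diff\theta=\pi\eps\psi(r)$. By Lemma \ref{lem-osc} and \eqref{eq-beta}, $h(x)\to0$ as $x\to0$, and $h$ takes both signs for arbitrarily small $x$. So Lemmas \ref{lem-upper2} and \ref{lem-sep} apply near $x=0$, with $f=\e^h-1$. As in the proof of Theorem \ref{thm-A}, it remains to find a point of $S_t$ over each $x$ with $h(x)>0$. We verify the hypothesis of Lemma \ref{lem-lower2} at $\zeta_0=\phi_x(0)$.

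We use the notation of Subsection \ref{subsec-coord}. The function $\tau$ maps the interior of $L^+$ conformally onto $\Sigma$. The function $\log b(\phi_x(\tau(w)))$ tends to $0$ at the corners, so it is continuous on the Jordan curve $\partial L^+$. By Walsh's theorem \cite{Ga}, it is a uniform limit there of real parts of polynomials. Since $h(x)>0$, there are a polynomial $R_1(w)$ and an $a>0$ such that $\re R_1>0$ at $\zeta_0$, while the open set
\[
O:=\{\zeta:\ \re R_1+a<\log b\}
\]
contains $\phi_x(\partial\Sigma)$.

For a positive integer $N$, put
\[
B_N:=E\,\Big(\frac{1+u}2\Big)^N\quad\text{for }w\in L^+\sm\{\pm1\},
\qquad B_N:=0\quad\text{for }w\in L^- .
\]
By (i) and (ii), $B_N$ is continuous on $K\cup\Gamma$, with $|B_N|\le\e$ and $B_N(\zeta_0)=1$. On the compact set $(K\cup\Gamma)\sm(W\cup O)$, the functions $|B_N|$ decrease to $0$, by (ii), and hence they tend to $0$ uniformly. So for large $N$, the function $\re R_1+a\log|B_N|$ satisfies \eqref{eq-Phi}.

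Finally, $B_N$ is a polynomial in $z$ whose coefficients are continuous on $L$ and holomorphic in its interior. The complement of $L$ has just two components, containing $0$ and $\infty$. By Mergelyan's theorem \cite{Ga}, the coefficients are uniform limits on $L$ of Laurent polynomials in $w$. So we can replace $B_N$ by a Laurent polynomial $R_2$ and keep \eqref{eq-Phi}. \qed

\section{Droplets with prescribed topology}\label{sec-top}

\subsection{Poisson integrals along linear flows}
So far the function $h$ has been analytic except at one point. We now let the strips follow a linear flow on a torus, in a direction which depends on $x$. By \eqref{eq-P}, a Fourier mode with frequency $\omega$ along the flow contributes $1/\cosh\omega$ to $h$. As functions of $x$, these contributions have poles which accumulate on the whole real axis, and their sum may vanish on intervals. For $j\in\Z^3$, we write
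\[
\omega_j(x):=j_1+\sqrt2\,j_2+xj_3 .
\]

\begin{lem}\label{lem-series}
Let $\psi:\R\to\R$ be continuous with compact support, and suppose that its Fourier transform satisfies $|\hat\psi(s)|\le C\exp(-|s|^{2/3})$. Then
\[
\psi(x)=\psi_0(x)+\sum_{j\in\Z^3}\frac{c_j}{\cosh\omega_j(x)},\qquad-1\le x\le1,
\]
where $\psi_0$ is real-analytic on $[-1,1]$, and the $c_j$ are real with $|c_j|\le C\e^{-c|j|}$.
\end{lem}

The proof is given in Section \ref{sec-app}.

\subsection{The proof of Theorem \ref{thm-C}}
We may assume that $\mathcal E\subset(-1,1)$. For each component $(x',x'')$ of the interior of $\mathcal E$, take the function $\exp(-(x-x')^{-3}(x''-x)^{-3})$, extended by zero. It belongs to the Gevrey class of order $4/3$, so its Fourier transform is $\Ordo(\exp(-|s|^{2/3}))$. We add these functions with sufficiently small positive coefficients. The sum $\psi\ge0$ satisfies the hypothesis of Lemma \ref{lem-series}, and $\{\psi>0\}$ is the interior of $\mathcal E$.

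In Subsection \ref{subsec-add} we take $k=4$. We write $x=\re z_4$, and let $K=K_+\cup K_-$, where
\[
K_\pm:=\big\{|z_1|=\e^{\mp1},\ |z_2|=\e^{\mp\sqrt2},\ |z_3|=\e^{\mp x},\ |z_4|=1\big\}.
\]
As $x=(z_4+1/z_4)/2$ on $K_\pm$, each $K_\pm$ is the image of $\T^4$ under an automorphism of $(\C^*)^4$, and hence it is totally real. We put
\[
F_K:=\prod_\pm\Big[(|z_1|^2-\e^{\mp2})^2+(|z_2|^2-\e^{\mp2\sqrt2})^2
+(|z_3|^2-\e^{\mp2x})^2+(|z_4|^2-1)^2\Big]
\]
and, for $-1<x<1$,
\[
\phi_x(\tau):=\big(\e^{\imag\tau},\ \e^{\imag\sqrt2\,\tau},\ \e^{\imag x\tau},\ x+\imag\sqrt{1-x^2}\,\big).
\]
Then (a) and (b) hold. With $\vartheta:=(\arg z_1,\arg z_2,\arg z_3)$, the function
\[
g:=\psi_0(x)+\sum_jc_j\cos(j\cdot\vartheta)
\]
is real-analytic on $K$. By Cartan's theorem, it extends to a real-analytic function $g$ on $\C^4$ which vanishes on $\Gamma$. We put $b:=\e^{\delta g}$, with $\delta>0$ small. Then (c) holds, and $h=\delta\psi$ by \eqref{eq-P} and Lemma \ref{lem-series}.

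The constants $A,r,c_1$ of Lemma \ref{lem-upper2} may be chosen independently of $\delta$. We then fix $\delta$ so small that $f:=\e^{\delta\psi}-1<\min\{1,c_1r^2\}$. By Lemma \ref{lem-sep}, the part $S'$ of $S_t$ in the tube is relatively open and closed, and the coordinate $x$ of the tube maps $S'$ into $\mathcal E$.

Next, fix $x_0$ with $\psi(x_0)>0$. Let $\zeta_0=\phi_{x_0}(0)$, and let $\alpha$ be its last coordinate. With $z^j:=z_1^{j_1}z_2^{j_2}z_3^{j_3}$, put
\[
R:=\psi_0(x_0)+\sum_{|j|\le N}c_j\,\frac{z^j+z^{-j}}{2\cosh\omega_j(x_0)} .
\]
On $K\cap\{z_4=\alpha\}$, the real part of $z^j+z^{-j}$ is $2\cosh\omega_j(x_0)\cos(j\cdot\vartheta)$. So, as $N\to+\infty$, $\re R\to g$ uniformly on that set, while $R(\zeta_0)\to\psi(x_0)$. We fix a large $N$, and consider
\[
\Phi:=\delta\big(\re R-\tfrac12\psi(x_0)\big)+N'\re(z_4/\alpha-1).
\]
Then $\Phi(\zeta_0)>0$. For all $N'\ge0$, we have $\Phi<\log b$ in a fixed relative neighborhood of $K\cap\{z_4=\alpha\}$ in $K$. On the rest of $(K\cup\Gamma)\sm W$, the variable $z_4\in\T$ stays away from $\alpha$, so $\Phi<\log b$ there for large $N'$. By Lemma \ref{lem-lower2}, $S'$ contains the point with $\zeta=\phi_{x_0}(0)$, $\eta=0$.

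Since $S'$ is closed, it contains the corresponding point for every $x_0\in\mathcal E$. These points form a copy of $\mathcal E$, and the projection of the tube onto its axis retracts $S'$ onto this copy. \qed

\begin{rem}\label{rem-dim}
To pass to higher dimensions, replace $Q(p)$ by $Q(p)+|p'|^2$, with $p'\in\C^m$. For fixed $p'$, the new envelope minus $|p'|^2$ is at most $\widehat Q_t(p)$, so \eqref{eq-tube} holds for every $p'$. The functions to which we applied Lemma \ref{lem-dom} may be used as they stand, with $W\times\C^m$ in place of $W$. So the projection of the new droplet has points over the same values of $x$ as were found above, and the new droplet is cut at the same places. Lemma \ref{lem-strict} applies as before. We obtain infinitely many components for analytic potentials when $n\ge2$ and for polynomial potentials when $n\ge3$, and uncountably many for analytic potentials when $n\ge5$.
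\end{rem}

\section{Appendix: proof of the expansion lemma}\label{sec-app}

\subsection{The nodes}
For $n\ge1$, put $l_n=2^n$ and $\Lambda_n=\pi l_n^2$. Since $\sqrt2$ has bounded partial quotients, its first $N$ multiples are $C/N$-dense modulo $1$. So for each $m\in\Z$ we can choose a point
\begin{equation}\label{eq-nodes}
x_{n,m}=-\frac{j_1+\sqrt2\,j_2}{l_n},\qquad j_1,j_2\in\Z,\quad|j_2|\le Cl_n,
\end{equation}
with $|l_n^2x_{n,m}-m|\le\frac18$.

Kadec's theorem \cite{Y} says that if real frequencies differ from the integers by at most $\frac18$, then the corresponding exponentials form a Riesz basis of $L^2(-\pi,\pi)$, with absolute bounds. After scaling, it follows that each function in $L^2(-\Lambda_n,\Lambda_n)$ is the restriction of a series
\[
T_n(s)=\frac\pi{l_n}\sum_ma_{n,m}\,\e^{-\imag sx_{n,m}} .
\]
Moreover, the $L^2$ norm of $T_n$ on any interval of length $2\Lambda_n$ is comparable to $N_n:=(\sum_m|a_{n,m}|^2)^{1/2}$. With the convention $\hat\psi(s)=\int\psi(x)\e^{-\imag sx}\diff x$, the function
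\[
\psi_n(x):=\sum_m\frac{a_{n,m}}{\cosh l_n(x-x_{n,m})}
\]
has Fourier transform $T_n(s)/\cosh(\pi s/2l_n)$. Also, $|\psi_n|\le Cl_nN_n$ on $\R$.

\subsection{Successive approximation}
We choose the coefficients inductively, so that
\[
r_n:=\hat\psi-\hat\psi_1-\dots-\hat\psi_n
\]
vanishes on $(-\Lambda_n,\Lambda_n)$. This means that $T_n=r_{n-1}\cosh(\pi s/2l_n)$ on that interval. For $n\ge2$, the right hand side vanishes when $|s|<\Lambda_{n-1}$. We estimate its $L^2$ norm on $\Lambda_{n-1}\le|s|\le\Lambda_n$ term by term.

The term $\hat\psi$ contributes at most
\[
Cl_n\exp\big(-\Lambda_{n-1}^{2/3}+\pi^2l_n/2\big)\le C\e^{-l_n}.
\]
For $p<n$, we have $\cosh(\pi s/2l_n)/\cosh(\pi s/2l_p)\le2\e^{-\pi|s|/4l_p}$. Summing over intervals of length $2\Lambda_p$, we see that $\hat\psi_p$ contributes at most
\[
CN_p\,\e^{-\pi\Lambda_{n-1}/4l_p}\le CN_p\,\e^{-\pi^2l_n/8}\le CN_p\,\e^{-l_n}.
\]
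Consequently,
\[
N_n\le C\e^{-l_n}(1+N_1+\dots+N_{n-1}).
\]
The product $\prod(1+C\e^{-l_n})$ converges, so the sums $N_1+\dots+N_n$ are bounded, and $N_n\le C\e^{-l_n}$. The same estimates on $|s|\ge\Lambda_n$ show that $r_n\to0$ in $L^2(\R)$. Hence $\psi=\sum_{n\ge1}\psi_n$, and the series converges uniformly. As $\psi$ is real, we may replace each $a_{n,m}$ by its real part.

It remains to sort the terms. Those with $|x_{n,m}|>2$ are holomorphic in the strip $|\re x|<\frac32$, and their sum converges uniformly there, since $|\cosh\tau|\ge\sinh|\re\tau|$. We call this sum $\psi_0$. By \eqref{eq-nodes}, each of the other terms has the form $c_j/\cosh\omega_j(x)$, with $j=(j_1,j_2,l_n)$ and $|j|\le Cl_n$. Distinct terms have distinct $j$, and $|c_j|\le N_n\le C\e^{-c|j|}$. This proves Lemma \ref{lem-series}. \qed

\end{document}
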